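\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Zero sets of Fourier-sparse functions]{Subspaces in the zero sets of Fourier-sparse functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How large an all-zero submatrix must a real matrix of rank $s$ contain if $1\%$ of its entries vanish? The constructions and bounds collected by Singer and Sudan leave a gap between relative size $2^{-O(s)}$ and $2^{-\Omega(\sqrt{s})}$. We determine the correct exponent for XOR matrices, at every density of zeros: if $f:\F_2^n\to\R$ has $s$ non-zero Fourier coefficients and vanishes on a set of density $\rho\in(0,1)$, then it vanishes on an affine subspace of codimension at most
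\[\rho^{-1}(1-\rho)^{1/2}s^{1/2+o(1)}.\]
This is best possible apart from the $o(1)$.
\end{abstract}

\maketitle

The log-rank conjecture has led to a basic question about real matrices: if a matrix has low rank and many zeros, must it contain a large all-zero submatrix? In geometric terms, this asks for a large complete bipartite subgraph in a dense incidence graph of points and hyperplanes. Singer and Sudan \cite{SiSu} showed that rank $s$ and a proportion $\rho$ of zeros guarantee an all-zero submatrix of relative size $\gg\rho^{O(s)}/s$. They also showed that the relative size can be exponentially small in $s$ when $\rho$ is of order $s^{-1/2}$. For constant $\rho$, however, the constructions they discuss only give an upper bound of $2^{-\Omega(\sqrt s)}$.

In this paper we close this gap, up to an $o(1)$ in the power of $s$, for XOR matrices. These are the matrices $(f(x+y))_{x,y}$ with $f:\F_2^n\to\R$. The rank of such a matrix is the number of non-zero Fourier coefficients of $f$, and if $f$ vanishes on a coset $x+V$ then $(x+V)\times V$ is an all-zero submatrix.

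\begin{theorem}\label{th-main}
Let $s\geq 2$. If $f:\F_2^n\to\R$ has at most $s$ non-zero Fourier coefficients and its zero set has density $\rho\in(0,1)$, then $f$ vanishes on an affine subspace of codimension at most
\[\exp\bigl(O(\sqrt{\log s})\bigr)\frac{\sqrt{(1-\rho)s}}{\rho}.\]
\end{theorem}

Codimension $s$ is trivial. For Boolean $f$, Tsang, Wong, Xie, and Zhang \cite{TWXZ} found a subspace of codimension $O(\sqrt s)$ on which $f$ is constant, but their argument rests on the identity $f^2=1$. Theorem~\ref{th-main} assumes nothing about the non-zero values of $f$. In this generality we know of no earlier bound of the form $o(s)$ when, say, $\rho=1/100$. The dependence on both parameters is essentially optimal.

\begin{theorem}\label{th-lower}
Let $N,r\geq 1$ be integers and $\mu=N2^{-r}$. There is a function with $s=2N(2^r-1)$ non-zero Fourier coefficients whose zero set has density $\rho$ satisfying
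\[\rho\gg(1+\mu)^{-1/2}\quad\textrm{and}\quad 1-\rho\leq 2\mu,\]
and such that every affine subspace on which it vanishes has codimension at least $N\gg\sqrt{(1-\rho)s}/\rho$.
\end{theorem}

Here $\mu$ can have any order of magnitude between $1/s$ and $s$, so these examples cover the whole non-trivial range. Our main interest is in small $\rho$. For $\rho\geq 1/2$, Lovett \cite{Lo} conjectured an all-zero submatrix of relative size $\exp(-O(\sqrt{(1-\rho)s}))$ in any real matrix, and Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} proved this under further hypotheses on the entries. Theorem~\ref{th-main} also gives the XOR case of that conjecture up to a factor $s^{o(1)}$ in the exponent. We do not know whether this factor can be removed, and our arguments do not apply to matrices without the XOR structure.

A natural special case is the Hamming weight on a linear code. Answering a question of Ben-Or, Linial and Samorodnitsky \cite{LS} proved that in a code of length $n$ and fixed rate greater than $1/2$, the proportion of words of any one weight is $O(n^{-1/2})$. This fails at rate $1/2$, because a code can contain a large affine subspace of constant weight, such as $\{(x,x+\mathbf{1})\}$. A simpler form of our argument shows that such subspaces are the only obstruction, whatever the rate.

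\begin{theorem}\label{th-code}
If $V\subseteq\F_2^n$ is an affine subspace and a proportion $\rho>0$ of its elements have Hamming weight $k$, then $V$ has an affine subspace of codimension
\[\ll (\rho^2n)^{-1/11}n\]
all of whose elements have weight $k$.
\end{theorem}

The codimension is $o(n)$ as soon as $\rho\sqrt n\to\infty$. An affine subspace of constant weight $k$ has dimension at most $\min(k,n-k)$, since it takes every pattern on an information set. The example $V=\F_2^n$ therefore shows that the threshold is exact. It also follows that $\rho\ll\delta^{-11/2}n^{-1/2}$ whenever $\dim V\geq\min(k,n-k)+\delta n$, which contains the theorem of \cite{LS}.

Section~\ref{sec-reg} contains the main tool, which says that after a number of linear restrictions governed by its Wiener norm, any function behaves like a Gaussian up to a prescribed frequency. Since a Gaussian has no atoms, this is in tension with a large zero set, and in Section~\ref{sec-zeros} we use this to prove the theorems above.

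\subsection*{Notational conventions}
All averages and probabilities over an affine space $H$ over $\F_2$ are uniform. We write $H^*$ for the dual of its space of directions. Having fixed $x_0\in H$, any $f:H\to\R$ has an expansion
\[f(x)=\E f+\sum_{\gamma\in H^*\setminus\{0\}}a_\gamma(-1)^{\gamma(x-x_0)},\]
where $\abs{a_\gamma}$ does not depend on $x_0$. The $\gamma\neq0$ with $a_\gamma\neq0$ are the \emph{frequencies} of $f$, and $s(f)$ is their number. We put
\[M(f)=\sum_{\gamma\neq0}\abs{a_\gamma},\qquad\sigma(f)^2=\sum_{\gamma\neq0}a_\gamma^2,\qquad\rho(f)=\P(f=0).\]
Restricting $f$ to an affine subspace of codimension $d$ replaces $H^*$ by $H^*/W$ with $\dim W=d$. The coefficient of a coset of $W$ is a signed sum of the coefficients in that coset. In particular $s(f)$ and $M(f)$ cannot increase.

For $R\subseteq H^*$ we write $\spn{R}$ for its span and $\Sigma R$ for the sum of its elements. A \emph{weight} is a function $t:H^*\setminus\{0\}\to\R_{\geq0}$. We write $\norm{t}_1=\sum_\gamma t_\gamma$ and $t^R=\prod_{\gamma\in R}t_\gamma$. The constants implied by $O(\cdot)$ and $\ll$ are absolute.

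\section{A Gaussian regularity lemma}\label{sec-reg}

For $\theta>0$, we call $f$ \emph{$\theta$-regular} if
\[\abs{\E e^{i\phi f}}\leq e^{-\phi^2\sigma(f)^2/4}\quad\textrm{and}\quad \E e^{\phi(f-\E f)}\leq e^{\phi^2\sigma(f)^2}\qquad\textrm{for all real }\abs{\phi}\leq\theta.\]
Constant functions are $\theta$-regular for every $\theta$. The first condition limits the number of zeros, since the non-negativity of the Fej\'er kernel gives
\begin{equation}\label{eq-fejer}
\rho(f)\leq\frac1\theta\int_{-\theta}^\theta\Bigl(1-\frac{\abs{\phi}}{\theta}\Bigr)\E e^{i\phi f}\,d\phi\leq\frac1\theta\int_{-\theta}^\theta\abs{\E e^{i\phi f}}\,d\phi.
\end{equation}
(This is Esseen's inequality.) The obstacles to regularity are the linear relations between the frequencies. For a weight $t$ let
\[Z(t)=\sum_{R:\ \Sigma R=0}t^R,\]
where the empty set contributes $1$. Suppose that $\abs{\phi a_\gamma}\leq1$ and $t_\gamma\geq2\abs{\phi a_\gamma}$ for all $\gamma\neq 0$. We may write $e^{i\phi(f-\E f)}$ as a product of factors $\cos(\phi a_\gamma)(1\pm i\tan(\phi a_\gamma))$ and expand, and similarly with $\cosh$ and $\tanh$. Since $\abs{\tanh x}\leq\abs{\tan x}\leq2\abs{x}$ for $\abs{x}\leq1$, this gives
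\begin{equation}\label{eq-expand}
\abs{\E e^{i\phi f}}\leq e^{-\phi^2\sigma(f)^2/2}Z(t)\quad\textrm{and}\quad\E e^{\phi(f-\E f)}\leq e^{\phi^2\sigma(f)^2/2}Z(t).
\end{equation}

Our plan is to show that if $Z(t)$ is too large then a few restrictions make many frequencies collide, which cannot happen too often. Such collisions are the basis of the parity decision trees for Boolean functions in \cite{STV,TWXZ}, and Mande and Sanyal \cite{MS} produced them, as we shall, by restricting randomly chosen frequencies.

\subsection{The Hamming weight case}
For Theorem~\ref{th-code} we can afford polynomial losses, and the following lemma is enough. Its first step, which bounds a weight enumerator by the rank deficiency of a random subset, is a weak form of an inequality of Samorodnitsky \cite{Sam}. We derive it from the standard comparison argument for random-cluster measures (see \cite[Chapter 3]{Gr}).

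\begin{lemma}\label{lem-model}
Let $\lambda\geq1$, and let $\Delta$ be a set of $m$ non-zero vectors such that $\Delta\cup\{0\}$ meets at least $m+1-\lambda\dim U$ cosets of every subspace $U$. Then for $0<t\leq1/2$
\[\log Z(t1_\Delta)\leq16\lambda^2t^3m.\]
\end{lemma}
\begin{proof}
For $Q\subseteq\Delta$ let $\nu(Q)=\abs{Q}-\dim\spn{Q}$, so that $Q$ has $2^{\nu(Q)}$ subsets with sum zero. If $\E_p$ denotes expectation over a set $Q$ containing each element independently with probability $p$, then $Z(t1_\Delta)=\E_t2^{\nu}$. Reweight the latter distribution by $2^\nu$, and write $\widetilde\E$ for the resulting expectation. By Jensen's inequality $Z(t1_\Delta)^{-1}=\widetilde\E2^{-\nu}\geq2^{-\widetilde\E\nu}$. Adding an element increases $\nu$ by $0$ or $1$, so in the new distribution each element is present with probability at most $p=2t$, conditionally on all the others. Since $\nu$ is increasing,
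\[\log Z(t1_\Delta)\leq\widetilde\E\nu\leq\E_p\nu.\]

Say that $\gamma\in\Delta$ \emph{collides} modulo $U$ if $\gamma+U$ contains another element of $\Delta\cup\{0\}$. By hypothesis at most $2\lambda\dim U$ elements collide, and $\abs{\Delta\cap U}\leq\lambda\dim U$. Let
\[A=\{\beta\in Q:\beta\textrm{ collides modulo }\spn{Q\setminus\{\beta\}}\}\quad\textrm{and}\quad B=\{\gamma\in\Delta:\gamma\in\spn{Q\setminus\{\gamma\}}\}.\]
Whether $\beta$ collides modulo $\spn{Q\setminus\{\beta\}}$ is independent of whether $\beta\in Q$, and such a collision persists modulo $\spn{Q}$. Hence $\E_p\abs{A}\leq p\cdot2\lambda\E_p\abs{Q}=2\lambda p^2m$.

If $\gamma\in B$, write $\gamma=\Sigma R$ with $R\subseteq Q\setminus\{\gamma\}$. Each $\beta\in R$ is congruent to $\gamma$ modulo $\spn{Q\setminus\{\beta\}}$, so $R\subseteq A$. Thus $B\subseteq\spn{A}$ and $\abs{B}\leq\lambda\abs{A}$. Finally $\nu(Q)\leq\abs{B\cap Q}$, and the events $\gamma\in B$ and $\gamma\in Q$ are independent, so
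\[\E_p\nu\leq p\,\E_p\abs{B}\leq2\lambda^2p^3m=16\lambda^2t^3m.\qedhere\]
\end{proof}

\subsection{The general case}
For Theorem~\ref{th-main} we have to avoid polynomial losses and allow coefficients of very different sizes. The rest of this section proves the following.

\begin{proposition}\label{prop-reg}
Let $s\geq2$ and $\theta>0$, and let $f:H\to\R$ satisfy $s(f)\leq s$. Then $H$ can be partitioned into affine subspaces of codimension at most
\[\exp\bigl(O(\sqrt{\log s})\bigr)\,\theta M(f),\]
on each of which $f$ is $\theta$-regular.
\end{proposition}

We fix the parameters
\[K=\bigl\lceil\sqrt{\log_2s}\bigr\rceil+4,\qquad\Lambda=2^{K+4},\qquad\eta=2^{-2K-4},\qquad p_0=\frac{\eta}{4s}.\]
Since $K^2\geq\log_2s+11$, they satisfy $\Lambda^{-K}\leq p_0\eta/2$. Let $\mathcal{P}$ be the set of pairs $(\tau,p)$ of integer powers of $2$ with $p_0<p\leq\tau\leq1/\Lambda$, so that $\abs{\mathcal{P}}\ll(\log s)^2$.

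To $f$ we attach the weights
\[t_\gamma=2\theta\abs{a_\gamma}\quad\textrm{and}\quad u^{(\tau)}_\gamma=\min(1,t_\gamma/\tau).\]
For any weight $u$ and any $w\neq0$ let $Y_k(w;u)=\sum_Ru^R$, where $R$ ranges over the linearly independent $k$-element sets with $\Sigma R=w$. Finally, put
\[h(\tau,p)=\max_{w\neq0}\sum_{k\geq2}kY_k(w;u^{(\tau)})p^{k-1}.\]
We begin by showing that irregularity produces a vector with many representations.

\begin{lemma}\label{lem-cases}
If $s(f)\leq s$ and $f$ is not $\theta$-regular then one of the following holds.
\begin{enumerate}
\item[(A)] There are $w\neq0$ and $k\geq1$ with $Y_k(w;t)>\Lambda^{-k}$.
\item[(B)] There are $w\neq0$ and $(\tau,p)\in\mathcal{P}$ with
\[h(\tau,p)\leq2^{-K-4}\quad\textrm{and}\quad\sum_{2\leq k\leq K}kY_k(w;u^{(\tau)})p^{k-1}\geq\eta/2.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (A) fails. Taking $k=1$ shows that $t_\gamma\leq1/\Lambda$ for all $\gamma$.

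We claim that $h(\tau,\tau)>\eta$ for some power of two $\tau\leq1/\Lambda$. Suppose not. Call a minimal non-empty set of frequencies with sum zero a \emph{circuit}, and note that a circuit has at least three elements. Given a frequency $\gamma$, let $\tau$ be the power of two with $t_\gamma\leq\tau<2t_\gamma$. If $\gamma$ has maximal weight in a circuit $C$, then $C\setminus\{\gamma\}$ is an independent set with sum $\gamma$ on which $t=\tau u^{(\tau)}$. These circuits therefore contribute at most $t_\gamma\tau h(\tau,\tau)\leq2\eta t_\gamma^2$ to $\sum_Ct^C$. Summing over $\gamma$,
\[\sum_Ct^C\leq8\eta\theta^2\sigma(f)^2.\]
Every set of frequencies with sum zero is a disjoint union of circuits. For $\abs{\phi}\leq\theta$ and $x=\abs{\phi}/\theta$ we deduce that
\[\log Z(xt)\leq\sum_C(xt)^C\leq8\eta x^3\theta^2\sigma(f)^2\leq\phi^2\sigma(f)^2/4.\]
By \eqref{eq-expand} $f$ is $\theta$-regular, a contradiction.

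Fix $\tau$ as in the claim. Since $Y_k(w;u^{(\tau)})\leq s^{k-1}$, for $p\leq p_0$ we have $h(\tau,p)\leq3sp\leq\eta$. The least power of two $p$ with $h(\tau,p)>\eta$ therefore satisfies $(\tau,p)\in\mathcal{P}$. Since $pu^{(\tau)}\leq t$ and (A) fails, for every $w\neq0$
\[\sum_{k>K}kY_k(w;u^{(\tau)})p^{k-1}\leq p_0^{-1}\sum_{k>K}k\Lambda^{-k}\leq p_0^{-1}\Lambda^{-K}\leq\eta/2.\]
This gives the second inequality in (B) for the $w$ attaining $h(\tau,p)$. It also gives the first, since
\[h(\tau,p)\leq2^{K-1}h(\tau,p/2)+\eta/2\leq2^K\eta=2^{-K-4}.\qedhere\]
\end{proof}

We next show that in either case factoring out $w$ makes progress, as measured against a random sample of frequencies. A \emph{sample of intensity $u$} places a Poisson number of points with mean $u_\gamma$ at each $\gamma$, independently. When convenient we identify a sample with the set of occupied vectors.

For case (A) we use the spread lemma of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ}, in the sharp form due to Frankston, Kahn, Narayanan, and Park \cite{FKNP} (see also \cite{MNSZ}).

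\begin{theorem}[Spread lemma]\label{th-spread}
There is an absolute constant $C_0$ with the following property. Let $R$ be a random $k$-element subset of a finite set $X$ such that $\P(R'\subseteq R)\leq\kappa^{-\abs{R'}}$ for all $R'\subseteq X$. If $q=C_0\log(2k)/\kappa\leq1$, then a set containing each element of $X$ independently with probability $q$ contains a possible value of $R$ with probability at least $1/2$.
\end{theorem}

\begin{lemma}\label{lem-long}
Let $D=C_0\Lambda\log(2s)$ and let $P$ be a sample of intensity $Dt$. If \textup{(A)} holds then there is some $w\neq0$ with $\P(w\in\spn{P})\geq1/2$.
\end{lemma}
\begin{proof}
Take $w$ and $k$ as in (A), with $k$ minimal, and note that $k\leq s$. Choose an independent $k$-element set $R$ with sum $w$, with probability proportional to $t^R$. If $R'$ is a non-empty proper subset of a possible value of $R$ then $w+\Sigma R'\neq0$, and by minimality
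\[\P(R'\subseteq R)\leq t^{R'}\frac{Y_{k-\abs{R'}}(w+\Sigma R';t)}{Y_k(w;t)}\leq(\Lambda t)^{R'}.\]
The bound $(\Lambda t)^{R'}$ also holds when $\abs{R'}=k$. For small $\epsilon>0$, replace each $\gamma$ by $\lceil t_\gamma/\epsilon\rceil$ copies, and lift $R$ by choosing a uniformly random copy of each of its elements. Theorem~\ref{th-spread} applies to the lift with $\kappa=1/(\Lambda\epsilon)$. As $\epsilon\to0$, the probability that the random set in that theorem contains a copy of $\gamma$ tends to $1-\exp(-C_0\Lambda\log(2k)t_\gamma)\leq\P(\gamma\in P)$. It follows that $P$ contains a possible value of $R$ with probability at least $1/2$.
\end{proof}

For case (B), write $N(T,U)$ for the number of cosets of the subspace $U$ which meet the set $T$.

\begin{lemma}\label{lem-short}
Let $w,\tau,p$ be as in \textup{(B)}, let $u=u^{(\tau)}$, and let $T$ and $Q$ be independent samples of intensities $u$ and $pu$. Then
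\[\E\bigl[N(T,\spn{Q})-N(T,\spn{Q\cup\{w\}})\bigr]\geq2^{-5K-4}/\tau.\]
\end{lemma}
\begin{proof}
Consider triples $(\gamma,\gamma',R)$ such that $\gamma$, $\gamma'$, and the elements of $R$ form a linearly independent set of size $k\in[2,K]$ with sum $w$. Call a triple \emph{present} if $\gamma,\gamma'\in T$ and $R\subseteq Q$. Since $1-e^{-x}\geq x/2$ on $[0,1]$, the expected number of present triples is at least
\[\sum_{2\leq k\leq K}2^{-k}k(k-1)Y_k(w;u)p^{k-2}\geq2^{-K-1}\eta/p.\]
Writing $U=\spn{R\cup\{\gamma,\gamma'\}}$, call a present triple \emph{clean} if
\begin{enumerate}
\item[(i)] $U\cap\spn{Q\setminus R}=\{0\}$, and
\item[(ii)] every element of $T$ congruent to $\gamma$ or $\gamma'$ modulo $\spn{Q}$ lies in $U$.
\end{enumerate}
Note that (i) implies $U\cap\spn{Q}=\spn{R}$, so that none of $\gamma,\gamma',w$ lies in $\spn{Q}$.

Condition on a given triple being present. If (i) fails then some non-zero $v\in U$ is the sum of an independent subset of $Q\setminus R$. This has probability at most
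\[\sum_{v\in U\setminus\{0\}}\sum_{j\geq1}Y_j(v;u)p^j\leq2^Kp\,(1+h(\tau,p))\leq1/8.\]
Suppose that (i) holds and (ii) fails because of $\beta\in T\setminus U$. Then $\beta+\Sigma R'=v$ for some $v\in\{\gamma,\gamma'\}+\spn{R}$ and some non-empty independent set $R'\subseteq Q\setminus R$. Here $v\neq0$, and $R'\cup\{\beta\}$ is independent because $\beta\notin\spn{Q}$. For fixed $\beta\notin U$ and $R'$ disjoint from $R$, the events $\beta\in T$ and $R'\subseteq Q$ are unaffected by the conditioning. This case therefore has probability at most
\[\sum_{v\in U\setminus\{0\}}\sum_{j\geq2}jY_j(v;u)p^{j-1}\leq2^Kh(\tau,p)\leq1/16.\]
The expected number of clean triples is thus at least $2^{-K-2}\eta/p$.

A clean triple gives an ordered pair $(\gamma+\spn{Q},\gamma'+\spn{Q})$ of distinct cosets which meet $T$ and differ by $w$. Suppose that another present triple $(\gamma_1,\gamma_1',R_1)$ gives the same pair. By (i) and (ii), $\gamma_1\in\gamma+\spn{R}$ and $\gamma_1'\in\gamma'+\spn{R}$. Moreover
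\[\Sigma(R_1\setminus R)=w+\gamma_1+\gamma_1'+\Sigma(R_1\cap R)\in U,\]
so this sum vanishes by (i). As $R_1$ is independent, $R_1\subseteq R$, and so $R_1$ is determined by its sum $w+\gamma_1+\gamma_1'$. Each ordered pair of cosets therefore arises from at most $4^{K-2}$ clean triples.

The difference in the statement counts the unordered pairs of distinct cosets of $\spn{Q}$ which meet $T$ and differ by $w$. Its expectation is hence at least
\[\tfrac12\cdot4^{2-K}\cdot2^{-K-2}\eta/p\geq8^{-K}\eta/\tau=2^{-5K-4}/\tau.\qedhere\]
\end{proof}

It remains to arrange that one collection of samples can be used at every step of an iteration.

\begin{proof}[Proof of Proposition~\ref{prop-reg}]
For an affine subspace $H'\subseteq H$, let $d(H')$ be the least depth of a parity decision tree on $H'$ such that $f$ is $\theta$-regular on every leaf. This is finite, since $f$ is regular on points, and our task is to bound $d(H)$. Any non-zero $w\in(H')^*$ splits $H'$ into two hyperplanes, at least one of which has $d\geq d(H')-1$. To \emph{pin} $w$ is to pass to such a hyperplane, chosen by a fixed rule. We will describe a random sequence of pins which starts at $H$ and stops when $f$ becomes $\theta$-regular. Any such sequence has length at least $d(H)$, so it is enough to bound its expected length.

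We maintain a sample $P$ of intensity $Dt$ and, for each $(\tau,p)\in\mathcal{P}$, samples $T_{\tau,p}$ and $Q_{\tau,p}$ of intensities $u^{(\tau)}$ and $pu^{(\tau)}$. The weights always refer to the restriction of $f$ to the current subspace. Initially the samples are independent. We also maintain a queue of vectors, initially empty.

When $w$ is pinned, we project all samples and the queue to the quotient by $\spn{w}$, and delete any points at $0$. At a non-zero coset the new value of $t$ is at most the sum of the two old values, and the same is then true of $u^{(\tau)}$. We can therefore restore the required intensities by discarding points independently, with the appropriate probabilities. Points discarded from any $Q_{\tau,p}$ are added to the queue.

The next pin is chosen as follows. If the queue is non-empty we pin its first element. Otherwise we apply Lemma~\ref{lem-cases}, and pin the vector from Lemma~\ref{lem-long} in case (A), or the vector $w$ of (B) in case (B). These choices depend only on the earlier pins and the discarded points. By the merging and splitting properties of Poisson variables, conditionally on this history the surviving samples are always independent, with the required intensities.

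In the following count, $\norm{t}_1=2\theta M(f)$ refers to the initial weight. Each pin from the queue removes one of the initial points of some $Q_{\tau,p}$. Since $pu^{(\tau)}\leq t$, the expected number of such pins is at most $\abs{\mathcal{P}}\norm{t}_1$.

The quantity $\dim\spn{P}$ never increases. At a pin of type (A) it decreases with conditional probability at least $1/2$, by Lemma~\ref{lem-long}. The expected number of these pins is therefore at most $2D\norm{t}_1$.

Finally, fix $(\tau,p)\in\mathcal{P}$ and let $U$ be the span of $Q_{\tau,p}$ together with the queue. After any pin the new $U$ contains the image of the old $U$, and the new $T_{\tau,p}$ is contained in the image of the old one. Hence $N(T_{\tau,p},U)$ never increases. Its initial expectation is at most $\norm{t}_1/\tau$. At a pin of type (B) with parameters $(\tau,p)$ the queue is empty, so by Lemma~\ref{lem-short} it decreases by at least $2^{-5K-4}/\tau$ in conditional expectation. The expected number of these pins is thus at most $2^{5K+4}\norm{t}_1$. Altogether
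\[d(H)\leq\bigl(2D+(1+2^{5K+4})\abs{\mathcal{P}}\bigr)\cdot2\theta M(f)\leq\exp\bigl(O(\sqrt{\log s})\bigr)\theta M(f).\qedhere\]
\end{proof}

\section{Finding a subspace of zeros}\label{sec-zeros}

\subsection{The Hamming weight case}
Here the coefficients are integers, and a single application of Lemma~\ref{lem-model} suffices.

\begin{proof}[Proof of Theorem~\ref{th-code}]
Let $\lambda=(\rho^2n)^{1/11}$. We may assume that $\lambda\geq1$, since otherwise a single point will do. Define $f:V\to\R$ by $f(x)=\sum_i(-1)^{x_i}-(n-2k)$, so that $\rho(f)=\rho$, and let $\gamma_1,\ldots,\gamma_n\in V^*$ be the linear parts of the coordinate functions. Choose a subspace $W\leq V^*$ which minimises
\[N(\{0,\gamma_1,\ldots,\gamma_n\},W)+\#\{i:\gamma_i\notin W\}+\lambda\dim W.\]
Comparison with the zero subspace gives $\dim W\leq2n/\lambda$. The first two terms do not increase when $W$ is enlarged, so adding $d$ dimensions to $W$ decreases each of them by at most $\lambda d$. In particular a non-zero coset of $W$ contains $\gamma_i$ for at most $\lambda$ values of $i$.

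The functionals in $W$ partition $V$ into affine subspaces of codimension $\dim W$. Let $H$ be one of these with $\rho(f|_H)\geq\rho$. By the previous paragraph the set of frequencies of $f|_H$, of size $m$ say, satisfies the hypothesis of Lemma~\ref{lem-model}. The corresponding coefficients are integers with $1\leq\abs{a_\gamma}\leq\lambda$. For $\abs{\phi}\leq\theta=1/(512\lambda^5)$, we apply \eqref{eq-expand} and Lemma~\ref{lem-model} with $t=2\lambda\abs{\phi}$ to obtain
\[\abs{\E_He^{i\phi f}}\leq\exp\bigl(-\phi^2m/2+128\lambda^5\abs{\phi}^3m\bigr)\leq e^{-\phi^2m/4}.\]
By \eqref{eq-fejer} it follows that $m\ll\lambda^{10}\rho^{-2}=n/\lambda$. Now fix each of the $m$ frequencies to the value it takes at some zero of $f|_H$. Then $f$ vanishes on the resulting subspace, which has codimension $O(n/\lambda)$ in $V$.
\end{proof}

\subsection{The general case}
With real coefficients, $f$ may have structure on a great many different scales, and we cannot afford to treat each of them at full cost. We instead use an iteration in which each step is paid for either by a loss of frequencies or by a gain in the density of zeros.

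Until the end of the proof of Theorem~\ref{th-main}, $s$ is larger than a suitable absolute constant, and $X\lesssim Y$ means $X\leq\exp(O(\sqrt{\log s}))Y$. The first lemma converts large values of $f$ into a density increment for its zero set.

\begin{lemma}\label{lem-inc}
Suppose that $s(f)\leq s$ and $\rho=\rho(f)\geq1/s$. Let $v>0$ and suppose that $\epsilon=\P(\abs{f}\geq v)\geq s^{-10}$. Then there is an affine subspace $H$ of codimension $\lesssim M(f)/(v\rho)$ with $\rho(f|_H)\geq(1+\epsilon/4)\rho$.
\end{lemma}
\begin{proof}
Let $L=100\log s$ and apply Proposition~\ref{prop-reg} with $\theta=10L/(v\rho)$. We claim that each part $H$ satisfies
\[\rho(f|_H)\leq\rho/2\quad\textrm{or}\quad\P_H(\abs{f}\geq v)\leq\epsilon/2.\]
If $\sigma=\sigma(f|_H)\geq v/L$, then regularity and \eqref{eq-fejer} give $\rho(f|_H)\leq2\sqrt\pi/(\theta\sigma)\leq\rho/2$. Otherwise, the exponential moments at $\phi=\pm L/v$ give
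\[\P_H(\abs{f-\E_Hf}\geq v/2)\leq2e^{1-L/2}\leq\min(\rho,\epsilon)/2.\]
The first alternative then holds if $\abs{\E_Hf}\geq v/2$, and the second holds if not.

By the claim, the parts with $\rho(f|_H)\leq\rho/2$ have total density $\beta\geq\epsilon/2$. On the union of the other parts the zeros have density at least $\rho(1-\beta/2)/(1-\beta)\geq(1+\epsilon/4)\rho$, so one of those parts is as required.
\end{proof}

The second lemma shows that a regular function does take large values reasonably often.

\begin{lemma}\label{lem-values}
Let $f$ be $\theta$-regular with $\sigma=\sigma(f)>0$, and let $\phi=\min(\theta,1/\sigma)$. There is some $0<v\leq3/\phi$ such that
\[v^2\,\P(\abs{f}\geq v)\gg\frac{\sigma^2}{\log(2/(\phi\sigma))}.\]
\end{lemma}
\begin{proof}
Let $g=f-\E f$. Regularity gives $\E\cosh(\phi g)\leq e^{\phi^2\sigma^2}\leq1+2\phi^2\sigma^2$, and so $\E g^4\leq48\sigma^2/\phi^2$. The points where $\abs{g}>10/\phi$ therefore contribute at most $\sigma^2/2$ to $\E g^2=\sigma^2$, while those where $\abs{g}<\sigma/2$ contribute at most $\sigma^2/4$. By dyadic pigeonholing there is some $y\in[\sigma/2,10/\phi]$ with
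\[y^2\,\P(\abs{g}\geq y)\gg\frac{\sigma^2}{\log(2/(\phi\sigma))}.\]
We take $v=y/4$. If $\abs{\E f}\leq y/2$ then $\P(\abs{f}\geq v)\geq\P(\abs{g}\geq y)$. Otherwise we may suppose that $\E f>y/2$, and the one-sided Chebyshev inequality gives $\P(f\geq v)\geq\P(g>-\sigma/8)\geq1/65$. In both cases $\P(\abs{f}\geq v)\gg\P(\abs{g}\geq y)$.
\end{proof}

These combine to give the iterative step.

\begin{proposition}\label{prop-step}
Let $s\leq S\leq2s^2$. If $f$ is non-constant, $s(f)\leq s$, and $\rho=\rho(f)\geq1/s$, then there is an affine subspace $H$ with $\rho(f|_H)\geq\rho$ such that
\[\delta=\log\frac{\rho(f|_H)}{\rho}+\frac{s(f)-s(f|_H)}{S}\]
is positive and $H$ has codimension $\lesssim\delta\sqrt S/\rho$.
\end{proposition}
\begin{proof}
Let $M=M(f)$. Coefficients smaller than $M/(2s)$ contribute at most $M/2$ to $M$. There is therefore some $b>0$ such that the number $m$ of frequencies with $b\leq\abs{a_\gamma}<2b$ satisfies $mb\gg M/\log s$. Apply Proposition~\ref{prop-reg} with $\theta=1/(b\sqrt S)$, and choose a part $H_1$ on which $f_1=f|_{H_1}$ has $\rho(f_1)\geq\rho$. Its codimension is
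\[\lesssim\theta M\lesssim m/\sqrt S.\]
If $s(f)-s(f_1)\geq m/4$ then we may take $H=H_1$.

Suppose instead that $s(f)-s(f_1)<m/4$. On passing to $H_1$, at most $2(s(f)-s(f_1))<m/2$ frequencies become zero or are identified with another frequency. The others keep their coefficients up to sign, so $\sigma=\sigma(f_1)$ satisfies $\sigma^2\geq mb^2/2$. With $\phi=\min(\theta,1/\sigma)$ it follows that
\[\phi^2\sigma^2\geq\frac{m}{2S}\quad\textrm{and}\quad\phi\sigma^2\geq\frac{mb}{2\sqrt S}.\]
In particular $\log(2/(\phi\sigma))\ll\log s$. Let $v\leq3/\phi$ be given by Lemma~\ref{lem-values} applied to $f_1$, and let $\epsilon=\P(\abs{f_1}\geq v)$. Then
\[\epsilon\gg\frac{\phi^2\sigma^2}{\log s}\gg\frac{m}{S\log s}\quad\textrm{and}\quad v\epsilon\gg\frac{\phi\sigma^2}{\log s}\gg\frac{M}{\sqrt S(\log s)^2}.\]
The first bound shows that $\epsilon\geq s^{-10}$, and that $H_1$ has codimension $\lesssim\epsilon\sqrt S$. Lemma~\ref{lem-inc}, applied to $f_1$, now gives $H\subseteq H_1$ with $\rho(f|_H)\geq(1+\epsilon/4)\rho$. By the second bound its codimension in $H_1$ is
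\[\lesssim\frac{M}{v\rho}\lesssim\frac{\epsilon\sqrt S}{\rho}.\]
Since $\delta\geq\log(1+\epsilon/4)\gg\epsilon$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Since $f\neq0$, the uncertainty principle gives $(1-\rho)s\geq1$. Fixing every frequency to its value at a zero of $f$ gives a subspace of zeros of codimension at most $s$. We may therefore assume that $s$ is large and $\rho\geq1/s$.

Let $S=s/(1-\rho)$, so that $s\leq S\leq s^2$, and apply Proposition~\ref{prop-step} repeatedly until the restriction of $f$ is constant. This terminates, since each step passes to a proper subspace. The density of zeros never decreases, so the final constant is $0$. The quantities $\delta$ telescope, and their sum is at most
\[\log(1/\rho)+s/S\ll(1-\rho)\log s.\]
The total codimension is hence $\lesssim(1-\rho)\sqrt S/\rho=\sqrt{(1-\rho)s}/\rho$.
\end{proof}

We finish with the lower bound, which is an XOR analogue of the set-intersection examples in \cite{Lo,SiSu}.

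\begin{proof}[Proof of Theorem~\ref{th-lower}]
On $(\F_2^r)^{2N}$ define
\[f(x_1,\ldots,x_{2N})=\sum_{j=1}^N1_{x_j=0}-\sum_{j=N+1}^{2N}1_{x_j=0}.\]
This has mean zero, and its frequencies are the $2N(2^r-1)$ non-zero vectors supported on a single block. The two sums are independent and identically distributed integer random variables of variance at most $\mu$. By Chebyshev's inequality each lies in a fixed set of $O(\sqrt{1+\mu})$ integers with probability at least $1/2$, so by the Cauchy--Schwarz inequality they agree with probability $\rho\gg(1+\mu)^{-1/2}$. The union bound gives $1-\rho\leq2\mu$. Since $s\leq2N^2/\mu$, these estimates imply $\sqrt{(1-\rho)s}/\rho\ll N$.

Suppose that $f$ vanishes on a coset of $W^\perp$. Every frequency must then either lie in $W$ or be congruent to another frequency modulo $W$. So for each block, $W$ contains a vector which is non-zero on that block and on at most one other. Choose a basis for the span of these vectors from among them. The supports of the basis vectors cover all $2N$ blocks, and hence $\dim W\geq N$.
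\end{proof}

\end{document}
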